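\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}

\title{Universal Bounds and Convergence for the Additively Normalised Prescribed Curvature Flow on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the area-preserving flow $\partial_tg=2(f-K_g-\alpha(t))g$ of Borer, Elbau and Weth, where $f$ is an arbitrary smooth function on a closed surface $M$. We prove that the flow is globally well-posed for every nonatomic initial area measure, and that every smooth solution arises in this way. If $\chi(M)\le0$, then after a fixed waiting time all solutions of a given area satisfy the same bounds, whatever their initial data. If $\chi(M)>0$, this fails for every $f$ and every area. Unless $M$ is the sphere, every solution converges smoothly as $t\to\infty$, at least at a polynomial rate, to a metric of curvature $f+\lambda$ with $\lambda\in\R$. On the sphere, the only alternative is concentration of the whole area.
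\end{abstract}

\section{Introduction}

Let $(M,\bar g)$ be a closed connected surface, not necessarily orientable. By uniformisation we may take $\bar g$ to have area one and constant Gauss curvature $\bar K=2\pi\chi(M)$. The curvature of $g=\e^{2u}\bar g$ is $K_g=\e^{-2u}(-\Delta u+\bar K)$, and the problem of Kazdan and Warner \cite{KW} is to describe the functions obtained in this way. Given $f\in C^\infty(M)$ and $A>0$, we consider the version in which the area is prescribed and the curvature is prescribed up to a constant $\lambda$:
\begin{equation}\label{static}
-\Delta u+\bar K=(f+\lambda)\e^{2u},\qquad\int_M\e^{2u}\,dx=A.
\end{equation}
Its solutions are the critical points of
\[
E_f(u)=\frac12\int_M\bigl(|\nabla u|^2+2\bar Ku-f\e^{2u}\bigr)dx
\quad\text{on}\quad
\mathcal C_A=\Bigl\{u\in H^1(M):\int_M\e^{2u}dx=A\Bigr\}.
\]
For $\chi(M)<0$, sign-changing curvatures of the form $f+\lambda$ were studied by Ding and Liu \cite{DiLi} and by Borer, Galimberti and Struwe \cite{BGS}.

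Flows in which $f$ is multiplied by a normalising factor were used by Struwe on the sphere \cite{St05} and on the torus \cite{St20}, and by Ho \cite{Ho} for $\chi(M)<0$ and $f<0$. In order to admit all $f$, Borer, Elbau and Weth \cite{BEW} introduced the flow
\begin{equation}\label{flow}
\partial_tu=f-K_{g(t)}-\alpha(t),\qquad\alpha(t)=\frac1A\Bigl(\int_Mf\e^{2u(t)}dx-\bar K\Bigr).
\end{equation}
Their main result \cite[Theorem 3.1]{BEW} concerns oriented surfaces with $\chi(M)<0$ and data $u_0\in\mathcal C_A\cap W^{2,p}(M)$, $p>2$. It gives a unique global solution, which is bounded by a constant depending on $u_0$ and converges in $H^2$ along subsequences to solutions of \eqref{static}. Convergence of the whole trajectory is obtained there when a limit point is an isolated critical point.

Much more is known for constant $f$, when \eqref{flow} is the normalised Ricci flow. This flow can be started from any nonatomic measure, and uniquely so, by work of Guedj and Zeriahi \cite{GZ} and of Di Nezza and Lu \cite{DL}. Topping and Yin \cite{TY2,TY3} extended this to arbitrary surfaces, and Peachey and Topping \cite{PT} showed that no other initial data occur. Initial atoms are removed at a definite speed, so that the flow is eventually smooth if $\chi(M)\le0$. See \cite[Theorem 6.2]{GZ}, the sharp delayed $L^1$--$L^\infty$ estimate in \cite{TY1}, and the recent work \cite{DGL} on the singular phase. The twisted flows in \cite{GZ,DL,DGL} add a fixed form to the Ricci flow, and so do not include \eqref{flow} for nonconstant $f$.

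In this paper we strengthen each part of the theorem of Borer, Elbau and Weth. We find the exact class of admissible initial data on every closed surface. We replace subsequential convergence by smooth convergence with a rate. Most importantly, we show that after a waiting time the bound on $u$ is \emph{independent of the initial data} if and only if $\chi(M)\le0$.

The last result requires no smallness of $f$ or $A$, and the mechanism known from the Ricci flow does not explain it. Formally, an area $m$ concentrated at a point $p$ evolves by
\[
m'=-4\pi+2(f(p)-\alpha(t))\,m,
\]
so the reaction term can outweigh the diffusion. Our main estimate, Proposition~\ref{key}, shows that it cannot do so for long. If it did, an annulus around $p$ would carry, on a weighted time average, more area than the whole surface.

Section~\ref{sec:flow} collects basic properties of the flow, among them an identity for its logarithmic potential. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:static} treats the static problem, and Section~\ref{sec:proofs} contains the proofs of the main results. Two lemmas on potentials and a comparison inequality are proved in the appendix.

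Throughout, $\Delta$, $\nabla$, $dx$, the distance $d$, the balls $B_r(p)$ and all function spaces refer to $\bar g$. Measures are finite nonnegative Borel measures, and $\weak$ denotes convergence against continuous functions.

\section{The Flow and its Logarithmic Potential}\label{sec:flow}

We fix $A>0$, $f\in C^\infty(M)$, $\gamma\in(0,1)$ and $\Lambda\ge\|f\|_{C^{0,\gamma}}$. A constant is called \emph{structural} if it depends only on $(M,\bar g)$, $A$, $\gamma$ and $\Lambda$. All constants may depend on these data.

A \emph{solution} on $(0,T)$ is a function $u\in C^\infty((0,T)\times M)$ which satisfies \eqref{flow} and $u(t)\in\mathcal C_A$ for all $t$. It is \emph{classical} if it extends continuously to $[0,T)\times M$. We write
\[
v=\e^{2u},\qquad\mu(t)=v(t)\,dx,\qquad\ell(t)=\int_M\log v(t)\,dx,
\]
and note that $\ell\le\log A$ by Jensen's inequality. We say that $u$ has \emph{initial measure} $\mu_0$ if $\mu(t)\weak\mu_0$ as $t\to0$. In terms of $v$, the flow reads
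\begin{equation}\label{veq}
\partial_tv=\Delta\log v-2\bar K+cv,\qquad c(t,x)=2(f(x)-\alpha(t)).
\end{equation}
Each of $|2f|$, $|2\alpha|$ and $|c|$ is bounded by $L:=4\Lambda+2|\bar K|/A+1$.

By a \emph{Ricci flow} we mean a smooth positive solution $w$ of $\partial_sw=\Delta\log w-2\bar K$. For $k\in\R$ the function
\[
w^{[k]}(t):=\e^{kt}w(\sigma_k(t)),\qquad\sigma_k(t):=\int_0^t\e^{-ks}ds,
\]
solves the differential equation in \eqref{veq} with $c\equiv k$. A Ricci flow of initial area $A$ has area $A-2\bar Ks$ at time $s$. The map $w\mapsto w^{[2\bar K/A]}$ identifies such flows with the solutions for $f=0$.

\begin{proposition}\label{basic}
Let $u,u_1,u_2$ be solutions on $(0,T)$.
\begin{enumerate}
\item We have $\frac{d}{dt}E_f(u)=-\int_M|\partial_tu|^2v\,dx$.
\item For $0<s\le t<T$,
\begin{equation}\label{harnack}
v(t)\le\frac ts\,\e^{2L(t-s)}v(s),\qquad\Delta\log v(t)\le2\bar K+\Bigl(\frac1t+2L\Bigr)v(t).
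\end{equation}
\item If $v(t_1)\ge\delta>0$, there is $C=C(\delta,t_1)$ such that for $0<t\le t_1$ and $\varphi\in C^2(M)$,
\begin{equation}\label{equi}
\|\log v(t)\|_{L^1}\le C(1+|\log t|),\qquad
\Bigl|\frac d{dt}\int_M\varphi\,d\mu(t)\Bigr|\le C\|\varphi\|_{C^2}(1+|\log t|).
\end{equation}
\item For $0<s\le t<T$,
\begin{equation}\label{L1}
\|v_1(t)-v_2(t)\|_{L^1}\le\e^{2L(t-s)}\|v_1(s)-v_2(s)\|_{L^1}.
\end{equation}
\item Let $u$ be classical, and let $w$ be a Ricci flow, continuous up to time $0$, with $w(0)=v(0)$. Then
\begin{equation}\label{sandwich}
w^{[-L]}(t)\le v(t)\le w^{[L]}(t)
\end{equation}
as long as these functions are defined.
\end{enumerate}
\end{proposition}

The first item is from \cite{BEW}. The second adapts the usual lower curvature bound for the Ricci flow \cite{Ham}.

\begin{proof}
1. We have $\frac d{dt}E_f(u)=\int_M(K_g-f)\partial_tu\,v\,dx$ and $\int_M\partial_tu\,v\,dx=0$.

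2. Put $\zeta=2(f-K_g)$, so that $\partial_t\log v=\zeta-2\alpha$. From $\partial_tK_g=-2K_g\partial_tu-\Delta_g\partial_tu$ we obtain
\[
\partial_t\zeta=\Delta_g\zeta-(\zeta-2f)(\zeta-2\alpha).
\]
For $\tau>0$, the function $L+(t-\tau)^{-1}$ is a supersolution on $(\tau,T)$ which tends to $\infty$ as $t\downarrow\tau$. The maximum principle and the limit $\tau\to0$ give $\zeta\le L+1/t$. Hence both $\partial_t\log v$ and $-2K_g$ are at most $1/t+2L$, which yields \eqref{harnack}.

3. By \eqref{harnack} we have $v(t)\ge\delta\e^{-2Lt_1}t/t_1$. Together with $\log v\le v$, this gives the first estimate. The second follows by testing \eqref{veq} with $\varphi$.

4. Let $D=\int_M(v_1-v_2)^+dx$. Since the areas agree, $\|v_1-v_2\|_{L^1}=2D$, and thus $|c_1-c_2|\le4\Lambda D/A$. Lemma~\ref{kato} gives $D'\le(L+4\Lambda)D\le2LD$.

5. This follows from $-L\le c\le L$, Lemma~\ref{kato} and Gronwall's inequality.
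\end{proof}

Let $G$ be the symmetric Green function of $-\Delta$, with the additive constant chosen so that $G\ge0$. Then $G_0:=\int_MG(x,y)\,dy$ is independent of $x$, and
\begin{equation}\label{green}
\int_MG(x,y)\Delta h(y)\,dy=\int_Mh\,dy-h(x),\qquad\Bigl|G(x,y)+\frac1{2\pi}\log d(x,y)\Bigr|\le C.
\end{equation}
The potential of a measure $\nu$ is $P_\nu(x)=\int_MG(x,y)\,d\nu(y)\ge0$. Along a solution we put $P(t)=P_{\mu(t)}$ and
\[
W(t,x)=\exp\Bigl(-\int_0^tc(s,x)\,ds\Bigr),\qquad S(t,x)=\int_0^tW(s,x)\,ds.
\]
One may think of $S(t,x)$ as the Ricci flow time that has elapsed at $x$. It increases with $t$, and
\begin{equation}\label{WS}
\e^{-Lt}\le W\le\e^{Lt},\qquad t\e^{-Lt}\le S\le t\e^{Lt}.
\end{equation}
Since $W(t,x)/W(t,p)=\e^{-2t(f(x)-f(p))}$, we also have
\begin{equation}\label{freeze}
\Bigl|\log\frac{W(t,x)}{W(t,p)}\Bigr|\le2\Lambda t\,d(x,p)^\gamma,\qquad
\Bigl|\log\frac{S(t,x)}{S(t,p)}\Bigr|\le2\Lambda t\,d(x,p)^\gamma.
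\end{equation}

\begin{lemma}\label{potential}
Let $u$ be a classical solution on $[0,T)$, and set
\[
\Psi(t,x)=\frac{P(0,x)-W(t,x)P(t,x)}{S(t,x)}.
\]
There is a structural constant $R_0$ such that, for $0<t<T$ and at every point of $M$,
\begin{align}
v(t)&\le A\exp\bigl(R_0+2Lt+\e^{2Lt}\bigr)\exp\Bigl(\frac{P(0)}{S(t)}\Bigr),\label{upper}\\
\e^{\Psi(t)}&\le\exp\Bigl(R_0-\frac1{S(t)}\int_0^tW\ell\,ds\Bigr)\,\frac1{S(t)}\int_0^tWv\,ds.\label{jensen}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{veq} and \eqref{green} we have $\partial_tP=\ell-\log v+cP+R$, where
\[
R(t,x)=-2\bar KG_0+2\int_MG(x,y)\bigl(f(y)-f(x)\bigr)v(t,y)\,dy.
\]
As $G(x,y)d(x,y)^\gamma$ is bounded, $|R|$ is at most a structural constant $R_0$. Multiplying by $W$ and integrating in time, we find
\begin{equation}\label{identity}
\Psi(t)=\frac1{S(t)}\int_0^tW\,(\log v-\ell-R)\,ds.
\end{equation}
Jensen's inequality for the probability measure $W\,ds/S(t)$ gives \eqref{jensen}. Next, $\log v(s)\ge\log v(t)-\log(t/s)-2Lt$ by \eqref{harnack}, and $S(t)^{-1}\int_0^tW\log(t/s)\,ds\le\e^{2Lt}$ by \eqref{WS}. Inserting these bounds and $\ell\le\log A$ into \eqref{identity}, and using $\Psi(t)\le P(0)/S(t)$, we obtain \eqref{upper}.
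\end{proof}

For constant $f$, an estimate of the type \eqref{upper} underlies the smoothing theory of \cite{GZ}.

\section{Main Results}\label{sec:main}

Let $\mathcal M_A$ be the set of measures on $M$ of mass $A$ which vanish on points. Our first result classifies all solutions of \eqref{flow}.

\begin{theorem}\label{thm:wp}
Let $M$ be any closed connected surface, $f\in C^\infty(M)$ and $A>0$.
\begin{enumerate}
\item[(i)] For every $\mu_0\in\mathcal M_A$ there is exactly one solution on $(0,\infty)$ with initial measure $\mu_0$. Weak convergence in $\mathcal M_A$ implies convergence of the solutions in $C^\infty_{\rm loc}((0,\infty)\times M)$.
\item[(ii)] Every solution on an interval $(0,T)$ is the restriction of one of these.
\end{enumerate}
\end{theorem}

The next theorem is the central result of the paper.

\begin{theorem}\label{thm:univ}
Let $f\in C^\infty(M)$ and $A>0$.
\begin{enumerate}
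\item[(i)] If $\chi(M)\le0$, there are constants $T_*,C_0,C_1,\dots$ such that every solution on $(0,\infty)$ satisfies
\begin{equation}\label{univ}
\|u(t)\|_{C^k(M)}\le C_k\qquad\text{for all }t\ge T_*\text{ and }k\ge0.
\end{equation}
The constants $T_*$ and $C_0$ are structural, and $C_k$ depends in addition only on $k$ and $f$.
\item[(ii)] Let $T>0$, and suppose that $\chi(M)>0$ or that $4\pi T\e^{LT}<A$. If $u_n$ are classical solutions with $\mu_n(0)\weak A\delta_p$ for some $p\in M$, then $\|u_n(T)\|_{L^\infty}\to\infty$.
\end{enumerate}
\end{theorem}

By (ii), neither the topological assumption nor the waiting time can be removed from (i), for any $f$ and $A$.

\begin{theorem}\label{thm:conv}
Let $f\in C^\infty(M)$, $A>0$, and let $u$ be the solution with initial measure $\mu_0\in\mathcal M_A$.
\begin{enumerate}
\item[(i)] If $M$ is not the sphere, there are a smooth solution $u_\infty$ of \eqref{static} and $\beta>0$ such that
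\begin{equation}\label{rate}
\|u(t)-u_\infty\|_{C^k(M)}=O(t^{-\beta})\qquad\text{as }t\to\infty,\text{ for every }k.
\end{equation}
If $\chi(M)\le0$, then $\beta$ can be chosen independently of $\mu_0$.
\item[(ii)] If $M$ is the sphere, then either \eqref{rate} holds for some such $u_\infty$ and $\beta$, or every weak limit point of $\mu(t)$ as $t\to\infty$ has the form $A\delta_p$.
\end{enumerate}
The convergence in \eqref{rate} is exponential if $u_\infty$ is a nondegenerate critical point of $E_f$ on $\mathcal C_A$.
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 3.1]{BEW}, our solution coincides with the one constructed there, by uniqueness. On the sphere both alternatives in Theorem~\ref{thm:conv} occur. If $f$ and $\mu_0$ are antipodally symmetric, then so is $\mu(t)$, and the flow converges. If $f$ is a nonzero first spherical harmonic, then \eqref{static} has no solution by the Kazdan--Warner obstruction \cite{KW}, and every trajectory concentrates. We do not determine the concentration points.
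\end{remark}

\begin{remark}
The constant $C_0$ in \eqref{univ} cannot be bounded in terms of $\|f\|_{L^\infty}$ in place of $\Lambda$. To see this, take a conformal coordinate $z=\e^{-s+i\phi}$, $s>0$, centred at $p\in M$. For small $\eps>0$, let $g_\eps$ equal $\bar g$ outside $\{s>1\}$, the hyperbolic metric $\eps^2\sin^{-2}(\eps s)(ds^2+d\phi^2)$ on $\{2\le s\le\pi/\eps-2\}$, and $\e^{2\pi/\eps}|dz|^2$ on $\{s\ge\pi/\eps-1\}$. On the two remaining cylinders, interpolate with fixed cut-off functions. The curvatures are bounded and the areas are bounded above and below, uniformly in $\eps$. After rescaling to area $A$, each $g_\eps$ is stationary for $f=K_{g_\eps}$, but $u_\eps(p)\to\infty$.
\end{remark}

Finally, let $\chi(M)<0$ and let $f$ be nonconstant. Adding a constant to $f$ does not change the flow, so we may assume $\max f=0$. There is then a unique conformal metric $\e^{2u_f}\bar g$ of curvature $f$, see \cite{KW,DiLi}. We denote its area by $A_f$. In \cite[Theorems 3.4 and 3.5]{BEW}, the limiting curvature is shown to change sign for particular initial data. The following consequence of our results covers all data.

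\begin{theorem}\label{thm:sign}
Let $\chi(M)<0$, and let $f\in C^\infty(M)$ be nonconstant with $\max f=0$. For every $\mu_0\in\mathcal M_A$, the limiting curvature $f+\lambda$ changes sign if and only if $A>A_f$. If $A\le A_f$, then
\[
\|u(t)-u_\infty\|_{C^k(M)}\le C_k'\e^{-\omega t}\qquad\text{for }t\ge T_*,\ k\ge0,
\]
where $u_\infty$, $C_k'$ and $\omega>0$ are all independent of $\mu_0$.
\end{theorem}

\section{The Static Problem with Prescribed Area}\label{sec:static}

For $u\in\mathcal C_A$ we set
\[
\lambda(u)=\frac1A\Bigl(\bar K-\int_Mf\e^{2u}dx\Bigr),\qquad\mathcal N(u)=-\Delta u+\bar K-(f+\lambda(u))\e^{2u}.
\]
Then \eqref{static} is equivalent to $\mathcal N(u)=0$, $\lambda=\lambda(u)$, and the flow is $v\,\partial_tu=-\mathcal N(u)$.

We use the following form of the \L ojasiewicz--Simon inequality \cite{Sim}, see \cite[Theorem 1]{FM}. Let $J$ be real analytic on a Hilbert space $V$, and let $h_\infty$ be a critical point at which $J''(h_\infty):V\to V^*$ is Fredholm of index zero. Then there are $\theta\in[\frac12,1)$ and $C$ such that $|J(h)-J(h_\infty)|^\theta\le C\|J'(h)\|_{V^*}$ near $h_\infty$. If $J''(h_\infty)$ is invertible, Taylor's formula gives this with $\theta=\frac12$.

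\begin{lemma}\label{LS}
For each solution $u_\infty$ of \eqref{static} there are $\theta\in[\frac12,1)$ and $\rho,C>0$ such that
\begin{equation}\label{LSineq}
|E_f(u)-E_f(u_\infty)|^\theta\le C\|\mathcal N(u)\|_{L^2}
\end{equation}
for all smooth $u\in\mathcal C_A$ with $\|u-u_\infty\|_{H^1}<\rho$. If $u_\infty$ is nondegenerate, we may take $\theta=\frac12$. If the set of solutions of \eqref{static} is compact in $H^1$, one exponent $\theta$ serves for all of them.
\end{lemma}

\begin{proof}
Let $V=\{h\in H^1:\int_Mh\,dx=0\}$. We parametrise $\mathcal C_A$ by $U(h)=h+\frac12\log\bigl(A/\int_M\e^{2h}dx\bigr)$, $h\in V$, and put $J=E_f\circ U$. Trudinger's estimate $\|h\|_{L^j}\le C\sqrt j\,\|h\|_{H^1}$ shows that the power series of $\int_M\e^{2h}dx$ and $\int_Mf\e^{2h}dx$ have infinite radius of convergence. Hence $J$ is analytic.

With $u=U(h)$ we have $U'(h)\varphi=\tilde\varphi:=\varphi-\frac1A\int_M\varphi\e^{2u}dx$, and therefore $J'(h)\varphi=\langle\mathcal N(u),\varphi\rangle$. Let $u_\infty=U(h_\infty)$ and $\lambda=\lambda(u_\infty)$. Then $u_\infty$ is a free critical point of $E_{f+\lambda}$, which differs from $E_f$ by a constant on $\mathcal C_A$. Thus
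\begin{equation}\label{hess}
J''(h_\infty)[\varphi,\varphi]=\int_M\bigl(|\nabla\varphi|^2-2(f+\lambda)\e^{2u_\infty}\tilde\varphi^2\bigr)dx.
\end{equation}
This is a compact perturbation of an isomorphism $V\to V^*$, and the first two claims follow.

For the last one, cover the solution set by finitely many of the open balls on which \eqref{LSineq} holds. A solution in such a ball has the same energy as its centre, by \eqref{LSineq}. So the largest of these finitely many exponents works near every solution.
\end{proof}

\begin{lemma}\label{threshold}
Under the assumptions of Theorem~\ref{thm:sign}, let $(u,\lambda)$ solve \eqref{static}. Then $\lambda>0$ if and only if $A>A_f$. If $A\le A_f$, the solution is unique and nondegenerate.
\end{lemma}

\begin{proof}
We use a standard comparison argument. Suppose that $\e^{2u_i}\bar g$ has curvature $K_i$, where $K_1\le K_2$ and $K_1\le0$. Then $-\Delta(u_1-u_2)\le K_1(\e^{2u_1}-\e^{2u_2})$, and so
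\[
\int_M|\nabla(u_1-u_2)^+|^2dx\le\int_MK_1(\e^{2u_1}-\e^{2u_2})(u_1-u_2)^+dx\le0.
\]
Thus $(u_1-u_2)^+$ is constant. Since $K_1\not\equiv0$ by Gauss--Bonnet, the constant is zero, that is, $u_1\le u_2$.

If $\lambda\le0$, this gives $u\le u_f$ and $A\le A_f$. If $\lambda>0$, it gives $u\ge u_f$ with $u\not\equiv u_f$, so $A>A_f$. For $A\le A_f$, any two solutions have nonpositive multipliers and are therefore ordered. Having the same area, they coincide. Finally, \eqref{hess} is coercive on $V$ when $f+\lambda\le0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Smoothing Estimates}

\begin{lemma}\label{bounded}
Let $0<t_1<T<\infty$, and let $u$ be a classical solution on $[0,T)$ with $P(0)\le B$. Then $|u|\le C(B,t_1,T)$ on $[t_1,T)\times M$. On this set, all derivatives of $u$ of order $k$ are bounded by a constant $C(B,t_1,T,k,f)$.
\end{lemma}

\begin{proof}
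Let $t\in[t_1/2,T)$. By \eqref{upper} and \eqref{WS} we have $v(t)\le B_1$, and then $\Delta\log v(t)\le B_2$ by \eqref{harnack}. Here $B_1,B_2>0$ depend on $B,t_1,T$. By \eqref{green}, the function $h=\log v(t)-\ell(t)+B_2G_0$ is nonnegative, and its integral is $B_2G_0$. The set $\{v(t)\ge A/2\}$ has measure at least $A/(2B_1)$, and $h\ge\log(A/2)-\ell(t)$ on it. Hence
\[
\log(A/2)-\ell(t)\le2B_1B_2G_0/A.
\]
As $h\ge0$, this bounds $\log v(t)$ from below.

The equation $\partial_tu=\e^{-2u}\Delta u-\bar K\e^{-2u}+f-\alpha$ is now uniformly parabolic on $[t_1/2,T)$, with bounded lower order terms. The Krylov--Safonov estimate gives an interior H\"older bound. Since $\alpha$ is at least as regular in $t$ as $u$, repeated use of the interior Schauder estimates gives the remaining bounds; see \cite{Lie}.
\end{proof}

For smooth $u_0\in\mathcal C_A$, short-time existence is standard. Indeed, the right-hand side of \eqref{flow} is a smooth map $C^{2,\gamma}\to C^{0,\gamma}$, and its linearisation is a uniformly elliptic operator plus a rank-one operator of order zero. See \cite[Chapter 8]{Lun}, and also \cite[Section 5.2]{BEW}. The area $a(t)$ satisfies $a'=2\alpha(A-a)$, so it equals $A$. By Lemma~\ref{bounded} the solution can be continued past any finite time, and it is unique by \eqref{L1}.

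In particular, every solution on $(0,T)$ extends uniquely to $(0,\infty)$, by restarting at time $T/2$. \emph{From now on all solutions are global.} Taking $f=0$, we also obtain the Ricci flow from any smooth metric of area $A$. It is defined for all $s>0$ with $2\bar Ks<A$.

\begin{proposition}\label{smoothing}
Let $r>0$, $\kappa\in(0,1)$ and $0<t_0<t_1<t_2$. Let $u$ be a classical solution with
\begin{equation}\label{small}
\mu(0)(B_r(p))\le4\pi\kappa\,S(t_0,p)\qquad\text{for all }p\in M.
\end{equation}
Then $|u|\le C(r,\kappa,t_0,t_1,t_2)$ on $[t_1,t_2]\times M$. The derivatives of order $k$ are bounded there by a constant which depends in addition on $k$ and $f$.
\end{proposition}

\begin{proof}
Choose $q>1$ with $q^2\kappa<1$, and then $\rho\in(0,r/2]$ with $\exp(2\Lambda t_0\rho^\gamma)\le q$. Fix $p$ and let $\nu=q^2S(t_0,p)^{-1}\mu(0)$. By \eqref{upper} and \eqref{freeze},
\[
v(t_0)^q\le C\e^{P_\nu}\qquad\text{on }B_\rho(p).
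\]
We have $\nu(B_{2\rho}(p))\le4\pi q^2\kappa<4\pi$, and $\nu(M)$ is bounded by \eqref{WS}. Lemma~\ref{BM} and a finite covering give $\|v(t_0)\|_{L^q}\le C$. Hence $P(t_0)\le C$ by H\"older's inequality, and we apply Lemma~\ref{bounded} to $u(t_0+\cdot)$.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{lemma}\label{compact}
Let $u_n$ be classical solutions with $\mu_n(0)\weak\mu_0\in\mathcal M_A$. Then a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times M)$ to a solution with initial measure $\mu_0$.
\end{lemma}

\begin{proof}
Let $t_0>0$. There is $r>0$ such that $\mu_n(0)(B_r(p))\le2\pi t_0\e^{-Lt_0}$ for all $p$ and all large $n$, since otherwise $\mu_0$ would have an atom. By \eqref{WS}, condition \eqref{small} holds with $\kappa=\frac12$. As $t_0$ is arbitrary, Proposition~\ref{smoothing} and a diagonal argument yield a limit solution $u$. Along the subsequence $v_n(1)$ is bounded away from zero, so \eqref{equi} holds uniformly in $n$. In the limit we obtain
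\[
\Bigl|\int_M\varphi\,d\mu(t)-\int_M\varphi\,d\mu_0\Bigr|\le C\|\varphi\|_{C^2}\,t\,(1+|\log t|)\qquad\text{for }0<t\le1.\qedhere
\]
\end{proof}

We need the following result of Di Nezza and Lu \cite{DL}, in the form given in \cite[Theorem 1.1]{TY3}: \emph{two Ricci flows on a closed surface, in the same conformal class, whose area measures converge weakly to the same nonatomic measure as $s\to0$, agree as long as both exist.}

\begin{proof}[Proof of Theorem~\ref{thm:wp}(i)]
Existence follows from Lemma~\ref{compact}, because $\mu_0$ is a weak limit of smooth positive densities of mass $A$.

Let $u$ be any solution with initial measure $\mu_0$, and let $w_n$ be the Ricci flow with $w_n(0)=v(1/n)$. By Lemma~\ref{compact} for $f=0$, a subsequence converges to a Ricci flow $w$ with initial measure $\mu_0$. By the result just quoted, $w$ depends only on $\mu_0$. Applying \eqref{sandwich} to $u(1/n+\cdot)$ and letting $n\to\infty$, we get $w^{[-L]}(s)\le v(s)\le w^{[L]}(s)$ for small $s>0$. Hence any two solutions with initial measure $\mu_0$ satisfy
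\[
\|v_1(s)-v_2(s)\|_{L^1}\le\e^{Ls}\bigl(A-2\bar K\sigma_L(s)\bigr)-\e^{-Ls}\bigl(A-2\bar K\sigma_{-L}(s)\bigr)\to0\qquad\text{as }s\to0.
\]
By \eqref{L1} they coincide.

Finally, let $u_n$ be solutions whose initial measures converge weakly to $\mu_0\in\mathcal M_A$. Weak convergence of measures of mass $A$ is metrisable, so there are $\tau_n\downarrow0$ with $\mu_n(\tau_n)\weak\mu_0$. By Lemma~\ref{compact} and uniqueness, $u_n(\tau_n+\cdot)\to u$ in $C^\infty_{\rm loc}$, and therefore $u_n\to u$ in $C^\infty_{\rm loc}$.
\end{proof}

\subsection{The Universal Bound}

Suppose that $\chi(M)\le0$. For $f=0$ we have $c\le0$, hence $S(t,p)\ge t$, and \eqref{small} holds for all data once $t_0>A/(4\pi)$. For general $f$ this reasoning breaks down. Along a stationary solution with $K_g(p)>2\pi/A$, for example, $S(t,p)<1/(2K_g(p))<A/(4\pi)$ for all $t$. The next proposition shows that $S(\cdot,p)$ can stay small only if the initial area near $p$ is correspondingly small. It can be viewed as a quantitative parabolic counterpart of the argument of Brezis and Merle \cite{BM} that solutions of a Liouville equation cannot blow up while remaining bounded below.

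\begin{proposition}\label{key}
For every $\ell_0\ge0$ there is $T=T(\ell_0)\ge2$ such that each classical solution with $\ell\ge-\ell_0$ on $[0,\infty)$ satisfies
\begin{equation}\label{keyineq}
\mu(0)\bigl(B_{\e^{-2T}}(p)\bigr)\le4\pi S(T,p)\qquad\text{for all }p\in M.
\end{equation}
\end{proposition}

\begin{proof}
Let $T\ge\max\{2,\tau_0\}$, with $\tau_0$ from Lemma~\ref{annulus}, and suppose that
\[
m:=\mu(0)\bigl(B_{\e^{-2T}}(p)\bigr)>4\pi S(T,p)
\]
for some $p$. We show that $T\le C$. Here and below, $C$ depends on $\ell_0$ and the structural data, but not on $T$, $p$ or $u$.

{\bf Step 1: Choice of a time.} Since $m\le A$, we have $\int_0^TW(s,p)\,ds<A/(4\pi)$. So there is $t\in[T/2,T]$ with
\[
W(t,p)\le\frac{A}{2\pi T}.
\]
We work on the annulus $N=\{x:\e^{-2T}<d(x,p)<\e^{-T}\}$. For $x\in N$ and all times up to $T$, the right-hand sides in \eqref{freeze} are at most $\eta:=2\Lambda T\e^{-\gamma T}$. Note that $\eta\le T\eta\le C$. Moreover $S(t,x)\ge S(1,x)\ge\e^{-L}$. Consequently,
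\begin{equation}\label{ratio}
\frac{W(t,x)}{S(t,x)}\le\frac CT\qquad\text{for }x\in N.
\end{equation}

{\bf Step 2: A lower bound for $\int_N\e^\Psi$.} Let $x\in N$ and $\xi=-\log d(x,p)\in(T,2T)$. For $y\in B_{\e^{-2T}}(p)$ we have $d(x,y)\le2d(x,p)$. So $P(0,x)\ge\frac{m}{2\pi}\xi-C$ by \eqref{green} and $G\ge0$. Since $\e^{-L}\le S(t,x)\le\e^\eta S(T,p)$, it follows that
\[
\frac{P(0,x)}{S(t,x)}\ge2\e^{-\eta}\xi-C\ge2\xi-4T\eta-C\ge2\xi-C.
\]
Together with \eqref{ratio}, this gives
\[
\e^{\Psi(t,x)}\ge C^{-1}d(x,p)^{-2}\e^{-P_\nu(x)}\quad\text{on }N,\qquad\text{where }\nu=\frac CT\,\mu(t).
\]
As $T\nu(M)=CA$, Lemma~\ref{annulus}(i) yields
\begin{equation}\label{low}
\int_N\e^{\Psi(t,x)}dx\ge C^{-1}T.
\end{equation}

{\bf Step 3: An upper bound.} By \eqref{jensen}, \eqref{freeze} and $\ell\ge-\ell_0$,
\[
\e^{\Psi(t,x)}\le\frac{\e^{R_0+\ell_0+2\eta}}{S(t,p)}\int_0^tW(s,p)\,v(s,x)\,ds\qquad\text{for }x\in N.
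\]
The weights no longer depend on $x$, and each $v(s)$ has integral $A$. Hence
\[
\int_N\e^{\Psi(t,x)}dx\le\e^{R_0+\ell_0+2\eta}A\le C.
\]
With \eqref{low} we conclude that $T\le C$. Any larger $T$ therefore satisfies \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}(i)]
We first bound $v$ from below; only this step uses $\chi(M)\le0$. For $f=0$ we have $S\ge t$, so every classical solution satisfies \eqref{small} with $t_0=A/(2\pi)$, $\kappa=\frac12$ and $r=1$. By Proposition~\ref{smoothing} there are $s_1,\delta>0$, depending only on $(M,\bar g)$ and $A$, such that $w(s_1)\ge\delta$ for every Ricci flow starting from a smooth metric of area $A$.

Return to general $f$, and define $t_1>0$ by $\sigma_{-L}(t_1)=s_1$. Let $u$ be any solution and $t>t_1$. Applying \eqref{sandwich} to $u(t-t_1+\cdot)$ gives
\[
v(t)\ge\e^{-Lt_1}\delta.
\]
Thus, for every $\tau>t_1$, the classical solution $u(\tau+\cdot)$ satisfies the hypothesis of Proposition~\ref{key} with a structural $\ell_0$. So it satisfies \eqref{keyineq} with a structural $T$. By \eqref{WS}, its function $S$ obeys
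\[
S(T,p)\le S(T+1,p)-\e^{-L(T+1)}\le\kappa\,S(T+1,p),\qquad\kappa:=1-\frac{\e^{-2L(T+1)}}{T+1}.
\]
Hence \eqref{small} holds for $u(\tau+\cdot)$ with this $\kappa$, $t_0=T+1$ and $r=\e^{-2T}$. Proposition~\ref{smoothing} bounds $u(\tau+T+2)$ in every $C^k$, with constants of the asserted kind. Since $\tau>t_1$ was arbitrary, we may take $T_*=t_1+T+3$.
\end{proof}

\subsection{Persistence of Atoms}

For constant $f$, the next lemma corresponds to the persistence of Lelong numbers in \cite{DL}; see also \cite{PT}.

\begin{lemma}\label{atoms}
Let $T>0$, and let $u_n$ be classical solutions with $\inf_n\min_Mv_n(T)>0$. Along a subsequence, $\mu_n(t)\weak\nu(t)$ for all $t\in[0,T]$, where $\nu$ is weakly continuous. Define $c$, $W$ and $S$ by means of $\alpha(t)=\frac1A(\int_Mf\,d\nu(t)-\bar K)$. Then for each $p\in M$, the mass $m(t)=\nu(t)(\{p\})$ satisfies
\begin{equation}\label{atomineq}
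m(0)\le W(t,p)\,m(t)+4\pi S(t,p)\qquad\text{for }0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equi} and the Arzel\`a--Ascoli theorem, there is a subsequence along which $\int_M\varphi\,d\mu_n(t)$ converges uniformly on $[0,T]$ for every continuous $\varphi$. This defines $\nu$, and $W_n\to W$, $S_n\to S$ uniformly.

Fix $t\in(0,T]$. By \eqref{equi}, the integrals $\int_0^t|\ell_n|\,ds$ are bounded. So \eqref{jensen} and \eqref{WS} show that $\int_M\e^{\Psi_n(t)}dx$ is bounded in $n$. The map $y\mapsto G(\cdot,y)$ is continuous into $L^1$, so weak convergence of measures implies $L^1$-convergence of their potentials. By Fatou's lemma,
\[
\e^{\Psi}\in L^1(M),\qquad\text{where }\Psi=\frac{P_{\nu(0)}-W(t)P_{\nu(t)}}{S(t)}.
\]
With $\nu'=\nu(t)-m(t)\delta_p$ we have, almost everywhere,
\[
\Psi(x)\ge\frac{m(0)-W(t,x)m(t)}{S(t,x)}\,G(x,p)-CP_{\nu'}(x).
\]
If \eqref{atomineq} failed, the coefficient of $G$ would exceed $2\pi(2+\eps)$ near $p$ for some $\eps>0$. Then $\e^\Psi\ge C^{-1}d(\cdot,p)^{-2-\eps}\e^{-CP_{\nu'}}$ near $p$, contrary to Lemma~\ref{annulus}(ii).
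\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}(ii)]
We have seen that $u$ extends to $(0,\infty)$. By \eqref{equi}, $\mu(t)$ has a weak limit $\mu_0$ of mass $A$ as $t\to0$. Lemma~\ref{atoms}, applied to $u_n=u(1/n+\cdot)$, gives $\mu_0(\{p\})\le4\pi t\e^{Lt}$ for all $p$ and all $t>0$. Hence $\mu_0\in\mathcal M_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}(ii)]
Suppose that $\|u_n(T)\|_{L^\infty}$ is bounded along a subsequence. Then Lemma~\ref{atoms} applies, with $m(0)=A$ and $m(T)=0$. This gives $A\le4\pi S(T,p)\le4\pi T\e^{LT}$, so it remains to consider $\chi(M)>0$, that is, $\bar K\ge2\pi$.

The function $y(t)=(A-4\pi S(t,p))/W(t,p)$ satisfies
\[
y(0)=A,\qquad y'=-4\pi+c(t,p)\,y,\qquad y\le m\le A.
\]
Since $m(T)=0$, it has a first zero $t_1\in(0,T]$. Moreover,
\[
c(t,p)=\frac{2\bar K}A+\frac2A\int_M(f(p)-f)\,d\nu(t)\ge\frac{4\pi}A-\frac{4\Lambda}A(A-m)\ge\frac{4\pi}A-\frac{4\Lambda}A(A-y).
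\]
On $[0,t_1]$ we have $0\le y\le A$, and therefore $(A-y)'\le(4\pi/A+4\Lambda)(A-y)$. Gronwall's inequality gives $y(t_1)=A$, a contradiction.
\end{proof}

\subsection{Convergence}

We follow Simon's method \cite{Sim}, which was applied to conformal flows in \cite{Bre}, among other places.

\begin{lemma}\label{simon}
If $u$ is a solution and $u(t_j)$ is bounded in $H^1$ for some $t_j\to\infty$, then \eqref{rate} holds for a solution $u_\infty$ of \eqref{static}. The number $\beta$ depends only on the exponent $\theta$ in Lemma~\ref{LS}, and the convergence is exponential if $\theta=\frac12$.
\end{lemma}

\begin{proof}
By the Moser--Trudinger inequality, an $H^1$-bound for $u(t)$ gives an $L^2$-bound for $v(t)$, and thus a bound for $P(t)$. By Lemma~\ref{bounded},
\begin{equation}\label{star}
\text{a bound for $\|u(t)\|_{H^1}$ gives bounds for $u$ in every $C^k([t+1,t+3]\times M)$.}
\end{equation}
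The energy is nonincreasing and bounded along $(t_j)$, so $\int_1^\infty\!\int_M|\partial_tu|^2v\,dx\,dt<\infty$. After passing to a subsequence, we find $s_j\in[t_j+1,t_j+2]$ such that $u(s_j)$ converges smoothly to some $u_\infty\in\mathcal C_A$ with $\mathcal N(u_\infty)=0$. Then $H(t):=E_f(u(t))-E_f(u_\infty)$ decreases to $0$. We may assume $H>0$, since otherwise $u$ is eventually constant.

For large $j$, let $[s_j,s_j')$ be the maximal interval starting at $s_j$ on which $\|u-u_\infty\|_{H^1}<\rho$, with $\rho$ from Lemma~\ref{LS}. On it, $u(t)$ is bounded in every $C^k$, independently of $j$. This follows from \eqref{star}, applied at time $t_j$ if $t\le s_j+1$ and at time $t-1$ otherwise. Since $\mathcal N(u)=-v\,\partial_tu$, the energy identity and \eqref{LSineq} give
\begin{equation}\label{ode}
-H'\ge C^{-1}H^\theta\|\partial_tu\|_{L^2},\qquad-H'\ge C^{-1}H^{2\theta}
\end{equation}
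on this interval. Integrating the first inequality, we get
\begin{equation}\label{length}
\|u(t)-u(s)\|_{L^2}\le CH(s)^{1-\theta}\qquad\text{for }s_j\le s\le t<s_j'.
\end{equation}
By interpolation with the $H^2$-bound, $\|u(t)-u(s_j)\|_{H^1}\le CH(s_j)^{(1-\theta)/2}$. For large $j$ it follows that $\|u-u_\infty\|_{H^1}\le\rho/2$ on $[s_j,s_j')$, and hence $s_j'=\infty$.

Now \eqref{length} yields $\|u(s)-u_\infty\|_{L^2}\le CH(s)^{1-\theta}$ for large $s$. With the inequality $\|h\|_{C^k}\le C\|h\|_{L^2}^{1/2}\|h\|_{H^{2k+4}}^{1/2}$ we arrive at
\begin{equation}\label{final}
\|u(s)-u_\infty\|_{C^k}\le C(k)\,H(s)^{(1-\theta)/2}.
\end{equation}
By the second inequality in \eqref{ode}, $H(s)=O(s^{-1/(2\theta-1)})$ if $\theta>\frac12$, and $H$ decays exponentially if $\theta=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
If $\chi(M)\le0$, Lemma~\ref{simon} applies by Theorem~\ref{thm:univ}. Applied to stationary solutions, that theorem also shows that the solution set of \eqref{static} is compact. By Lemma~\ref{LS}, $\beta$ can thus be chosen independently of $\mu_0$.

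Let $M$ be the sphere, so that $\bar K=4\pi$. We use the improved Moser--Trudinger inequality of Chen and Li \cite{CL}. It states that, given $a,\eps>0$ and open sets $\Omega_1,\Omega_2$ at positive distance, there is $C$ such that
\[
\log\int_M\e^{2h}dx\le\Bigl(\frac1{8\pi}+\eps\Bigr)\|\nabla h\|_{L^2}^2+2\int_Mh\,dx+C
\]
for all $h\in H^1$ with $\int_{\Omega_i}\e^{2h}dx\ge a\int_M\e^{2h}dx$, $i=1,2$. Suppose that $t_j\to\infty$ and that $\mu(t_j)$ converges weakly to a measure with at least two points in its support. Then the inequality applies to $u(t_j)$ for large $j$. Choosing the coefficient to be $\frac1{6\pi}$, we get
\[
-\frac1{6\pi}\|\nabla u(t_j)\|_{L^2}^2-C\le\ell(t_j)\le\log A,\qquad\text{and so}\qquad
2E_f(u(t_j))\ge\frac13\|\nabla u(t_j)\|_{L^2}^2-C.
\]
As the energy is nonincreasing, $u(t_j)$ is bounded in $H^1$, and Lemma~\ref{simon} applies. This proves (ii).

The only remaining surface is the projective plane. A solution on it lifts to an antipodally symmetric solution of area $2A$ on the sphere, with the same $\alpha$. Symmetric measures cannot converge to a single Dirac mass, so the lift converges by (ii). The last assertion of the theorem follows from Lemmas~\ref{LS} and \ref{simon}.
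\end{proof}

\subsection{The Sign of the Limiting Curvature}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
By Gauss--Bonnet, $f+\lambda$ is negative somewhere. So it changes sign exactly when $\lambda>0$, which by Lemma~\ref{threshold} means $A>A_f$.

Let $A\le A_f$. Then $u_\infty$ is the only zero of $\mathcal N$, and it is nondegenerate. The set $\mathcal B$ of smooth functions in $\mathcal C_A$ that satisfy all the bounds in \eqref{univ} is compact in $C^\infty(M)$. Inequality \eqref{LSineq} holds with $\theta=\frac12$ near $u_\infty$. On the rest of $\mathcal B$, the energy is bounded and $\|\mathcal N\|_{L^2}$ has a positive lower bound. So \eqref{LSineq} holds with $\theta=\frac12$ on all of $\mathcal B$. Therefore \eqref{ode}, \eqref{length} and \eqref{final} hold on $[T_*,\infty)$ with constants independent of $\mu_0$. Since $H(T_*)\le\max_{\mathcal B}E_f-E_f(u_\infty)$, the claim follows.
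\end{proof}

\section{Appendix}

The first lemma is a form of the Brezis--Merle inequality \cite{BM}.

\begin{lemma}\label{BM}
Let $\rho,B>0$ and $0<m<4\pi$. If $\nu(M)\le B$ and $\nu(B_{2\rho}(p))\le m$, then $\int_{B_\rho(p)}\e^{P_\nu}dx\le C(\rho,B,m)$.
\end{lemma}

\begin{proof}
Let $\nu_1$ be the restriction of $\nu$ to $B_{2\rho}(p)$. On $B_\rho(p)$ we have $P_\nu\le P_{\nu_1}+C(\rho)B$, so we may assume $\nu_1\ne0$. By $G\ge0$, Jensen's inequality and \eqref{green},
\[
\e^{P_{\nu_1}(x)}\le\frac1{\nu_1(M)}\int_M\e^{mG(x,y)}d\nu_1(y)\le\frac C{\nu_1(M)}\int_Md(x,y)^{-\frac m{2\pi}}\,d\nu_1(y).
\]
Since $m/(2\pi)<2$, the claim follows by integrating in $x$.
\end{proof}

\begin{lemma}\label{annulus}
There are $\tau_0\ge1$ and $C_M>0$, depending only on $(M,\bar g)$, with the following properties. Let $p\in M$, let $\nu$ be a measure, and put $N_\tau=\{x:\e^{-2\tau}<d(x,p)<\e^{-\tau}\}$.
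\begin{enumerate}
\item[(i)] For $\tau\ge\tau_0$ we have $\int_{N_\tau}d(x,p)^{-2}\e^{-P_\nu(x)}dx\ge\tau\,\e^{-C_M\tau\nu(M)}$.
\item[(ii)] If $\nu(\{p\})=0$ and $\eps>0$, then $d(\cdot,p)^{-2-\eps}\e^{-P_\nu}$ is not integrable in any neighbourhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z=\int_{N_\tau}d(x,p)^{-2}dx$. Polar coordinates give $Z=2\pi\tau+O(1)$, so $Z\ge\tau\ge1$ if $\tau_0$ is large. Fix $y\in M$. Outside $B_{\e^{-2\tau}}(y)$ we have $G(\cdot,y)\le C\tau$, and the integral of $G(\cdot,y)$ over this ball is at most $C\tau\e^{-4\tau}$. As $d(\cdot,p)^{-2}\le\e^{4\tau}$ on $N_\tau$,
\[
\int_{N_\tau}G(x,y)\,d(x,p)^{-2}dx\le C\tau Z+C\tau\le C_M\tau Z.
\]
So the mean of $P_\nu$ with respect to the probability measure $Z^{-1}d(x,p)^{-2}dx$ on $N_\tau$ is at most $C_M\tau\nu(M)$. Jensen's inequality gives (i).

(ii) Choose $\rho>0$ with $C_M\nu(B_\rho(p))\le\eps$. The part of $\nu$ outside $B_\rho(p)$ has bounded potential near $p$, so we may assume $C_M\nu(M)\le\eps$. Since $d(\cdot,p)^{-\eps}\ge\e^{\eps\tau}$ on $N_\tau$, (i) shows that the integral over $N_\tau$ is at least $\tau$ for every $\tau\ge\tau_0$.
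\end{proof}

The last lemma is the usual Kato-type inequality for nonlinear diffusion equations.

\begin{lemma}\label{kato}
Let $v_1,v_2$ be smooth positive solutions of $\partial_tv_i=\Delta\log v_i-2\bar K+c_iv_i$ with $c_1\le L$. Then $D(t)=\int_M(v_1-v_2)^+dx$ is locally Lipschitz, and
\[
D'\le LD+\int_M(c_1-c_2)^+v_2\,dx\qquad\text{for almost every }t.
\]
\end{lemma}

\begin{proof}
The function $(v_1-v_2)^+$ is locally Lipschitz, and $D'=\int_{\{h>0\}}\partial_t(v_1-v_2)\,dx$ for almost every $t$, where $h=\log v_1-\log v_2$. For each regular value $\eps$ of $h(t)$, the divergence theorem gives $\int_{\{h>\eps\}}\Delta h\,dx\le0$. By Sard's theorem we may let $\eps\downarrow0$, and so $\int_{\{h>0\}}\Delta h\,dx\le0$. It remains to write $c_1v_1-c_2v_2=c_1(v_1-v_2)+(c_1-c_2)v_2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BEW} F. Borer, P. Elbau, T. Weth, \emph{A variant prescribed curvature flow on closed surfaces with negative Euler characteristic}, arXiv:2301.12015.
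\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.
\bibitem{Bre} S. Brendle, \emph{Global existence and convergence for a higher order flow in conformal geometry}, Ann. of Math. 158 (2003), 323--343.
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CL} W. Chen, C. Li, \emph{Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. 1 (1991), 359--372.
\bibitem{DGL} E. Di Nezza, V. Guedj, C. H. Lu, \emph{Geometric smoothing by the K\"ahler--Ricci flow}, arXiv:2607.08325.
\bibitem{DL} E. Di Nezza, C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler--Ricci flow}, Adv. Math. 305 (2017), 953--993.
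\bibitem{DiLi} W.-Y. Ding, J.-Q. Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.
\bibitem{FM} P. Feehan, M. Maridakis, \emph{\L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. 765 (2020), 35--67.
\bibitem{GZ} V. Guedj, A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler--Ricci flow}, J. Reine Angew. Math. 729 (2017), 275--304; arXiv:1306.4089.
\bibitem{Ham} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.
\bibitem{Ho} P. T. Ho, \emph{Prescribed curvature flow on surfaces}, Indiana Univ. Math. J. 60 (2011).
\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.
\bibitem{Lie} G. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
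\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{PT} L. Peachey, P. Topping, \emph{All two-dimensional expanding Ricci solitons}, arXiv:2307.05306.
\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.
\bibitem{St05} M. Struwe, \emph{A flow approach to Nirenberg's problem}, Duke Math. J. 128 (2005), 19--64.
\bibitem{St20} M. Struwe, \emph{``Bubbling'' of the prescribed curvature flow on the torus}, J. Eur. Math. Soc. 22 (2020), 3223--3262.
\bibitem{TY1} P. Topping, H. Yin, \emph{Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces}, Ann. PDE 3 (2017).
\bibitem{TY2} P. Topping, H. Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}, Ars Inveniendi Analytica (2024), Paper No. 4.
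\bibitem{TY3} P. Topping, H. Yin, \emph{Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces}, Proc. Lond. Math. Soc. 128 (2024), e12600.
\end{thebibliography}

\end{document}
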